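# Suppression of chaos by spin-orbit coupling in the second post-Newtonian Lagrangian dynamics of spinning compact binaries

Claude

*Autonomous unpublished manuscript*

**Abstract.** The second post-Newtonian (2PN) Lagrangian of two spinning compact bodies is studied with and without the leading-order spin-orbit coupling. Numerical scans have suggested that this coupling makes chaos less frequent. We prove the suppression for spins of small size $\epsilon$, measuring chaos by the topological entropy per radial period. Without the coupling, the entropy is of order $\epsilon$ on a set of energies and angular momenta whose area is of order $\epsilon$. This holds in an explicit range of spin ratios, for all but finitely many mass ratios. With the coupling, the entropy is $o(\epsilon)$ uniformly on the same region. The change takes place when the relative strength of the coupling is of order $\epsilon$. Its cause is the splitting of the two precession frequencies, and the sign of the induced 3PN spin-spin term plays no part.

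## I. Introduction

Since the first detection of a black hole merger [1], gravitational-wave astronomy has relied on templates whose inspiral part comes from the post-Newtonian (PN) approximation. Templates are hard to use when the motion depends sensitively on its initial data. Chaos in spinning binaries has therefore been studied at length, mainly through three questions.

The first is whether chaos occurs. Levin [2] reported it at 2PN order, and its prevalence was then disputed numerically [3–5]. Later, five commuting integrals were constructed to 2PN accuracy [6], and the Hamilton–Jacobi equation was separated through 2.5PN order [7]. These results hold up to a PN remainder, so they neither produce nor exclude chaos in a given model.

The second is which equations belong to a PN Lagrangian. A Lagrangian and a Hamiltonian truncated at the same order are different systems [8]. The untruncated, or coherent, Euler–Lagrange equations conserve energy and angular momentum exactly [9, 10], and we use them here.

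The third is the role of the spin-orbit coupling. Wang and Huang [11] found numerically that it weakens the chaos caused by the spin-spin coupling when the orbital part is Newtonian. Huang and Wu [12] added the 1PN and 2PN orbital terms and scanned the mass ratio for one initial condition. They found fewer chaotic cases with the coupling (their Lagrangian $L_2$) than without it (their $L_1$). They attributed this to the sign of a 3PN spin-spin term in the derived Hamiltonian. We know of no proof of the suppression and no estimate of its size.

We give both for small spins, and identify a different mechanism. In $L_1$ the two spins have the same frequency relative to the orbit, so every orbital resonance is a double resonance. The spin-orbit coupling splits it into single resonances, which are integrable at leading order.

Several ingredients come from earlier work. Resonances driven by quadratic spin terms were studied numerically for a test body in [13]. The instability of the up-down spin state was found, with spin-orbit coupling present, in [14]. The distinction between single and double resonances is classical [15]. Horseshoes near an autonomous Hamiltonian saddle-focus are due to Devaney [16] and were constructed variationally in [17]. Our extension to periodic forcing borrows an idea from Aubry–Mather theory.

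Geometrized units are used. The letters $c$ and $C$ denote positive constants independent of $\epsilon$.

## II. Post-Newtonian approaches

Let $\beta=M_1/M_2$, $X_j=M_j/M$, $\eta=X_1X_2$ and $\Delta=X_1-X_2$. Lengths and times are in units of the total mass $M$, and energies in units of the reduced mass. Put $u=1/r$, $\mathbf n=\mathbf r/r$, $w=\mathbf v^2$ and $q=\dot r^2$. The spinless 2PN Lagrangian of [12] is

$$
\begin{aligned}
L_0={}&\frac w2(1+\alpha_1u+\alpha_2u^2)+\frac{w^2}8(\alpha_3+\alpha_4u)+\frac{\alpha_5}{16}w^3+u-\frac{u^2}2+\frac{\alpha_6}4u^3\\
&+\frac{\eta uq}8\left[4+(4-10\eta)w+12(1+\eta)u+3\eta q\right].
\end{aligned}\tag{1}
$$

For $0\le\eta\le1/4$ its coefficients satisfy

$$
\begin{aligned}
\alpha_1&=3+\eta\in[3,3.25], & \alpha_2&=4-2\eta+\eta^2\in[3.5625,4],\\
\alpha_3&=1-3\eta\in[0.25,1], & \alpha_4&=7-12\eta-9\eta^2\in[3.4375,7],\\
\alpha_5&=1-7\eta+13\eta^2\in[0.0625,1], & \alpha_6&=1+3\eta\in[1,1.75].
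\end{aligned}
$$

Every term is convex in $\mathbf v$ except the one containing $qw$, whose Hessian is dominated by that of the $uw^2$ term. Hence $L_0$ has an exact analytic Legendre transform $\mathcal H(r,p_r,|\mathbf r\times\mathbf p|)$.

Write the spin parameters as $\chi_j=\epsilon\hat\chi_j$, with $\hat\chi_j>0$ fixed. Write the spins, in units of $M^2$, as $\eta\epsilon\,\mathbf s_j$. The vectors $\mathbf s_j$ then have lengths $a_1=\beta\hat\chi_1$ and $a_2=\hat\chi_2/\beta$. Define

$$
\boldsymbol\Sigma=\mathbf s_1+\mathbf s_2,\qquad \mathbf W=X_2\mathbf s_1+X_1\mathbf s_2,\qquad \mathbf S=\epsilon(\sigma_1\mathbf s_1+\sigma_2\mathbf s_2),
$$

where $\sigma_1=2\eta+\frac32X_2^2$ and $\sigma_2=2\eta+\frac32X_1^2$. We consider

$$
L=L_0-\frac{\epsilon^2u^3}2\left[3(\mathbf W\cdot\mathbf n)^2-\mathbf W^2\right]-\gamma u^3\,\mathbf S\cdot(\mathbf r\times\mathbf v),\qquad 0\le\gamma\le1 .\tag{2}
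$$

The case $\gamma=0$ is $L_1$, and $\gamma=1$ is $L_2$.

The last term of (2) is linear in $\mathbf v$. The exact Hamiltonian $H$ is therefore obtained by replacing $\mathbf p$ with $\mathbf p+\gamma u^3\mathbf S\times\mathbf r$ in $\mathcal H$ and adding the spin-spin energy. With the spin normalization of [9], the spins obey $\epsilon\dot{\mathbf s}_j=\partial H/\partial\mathbf s_j\times\mathbf s_j$, and $\mathbf J=\mathbf r\times\mathbf p+\epsilon\boldsymbol\Sigma$ is conserved.

Fix $\mathbf J$, and take spin components in the moving frame with $\mathbf e_x=\mathbf n$ and $\mathbf e_y$ along $\mathbf J\times\mathbf n$. An infinitesimal rotation of this frame has the form $\hat{\mathbf J}\,d\varphi+\mathbf e_y\,d\vartheta$. It contributes only the closed form $J\,d\varphi$ to the symplectic potential. Thus $r$, $p_r$ and the spin components keep their standard brackets. Since $J_x=\epsilon\Sigma_x$ and $J_y=0$, we obtain exactly

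$$
\begin{aligned}
H&=\mathcal H(r,p_r,\Lambda)+\frac{\epsilon^2u^3}2(3W_x^2-\mathbf W^2),\\
\Lambda^2&=\epsilon^2V_y^2+\left(\sqrt{J^2-\epsilon^2\Sigma_x^2}-\epsilon V_z\right)^2,\qquad \mathbf V=\sum_j(1-\gamma\sigma_ju)\,\mathbf s_j .
\end{aligned}\tag{3}
$$

Let $\mathcal O$ be the open set of pairs $(E,J)$ describing eccentric bound orbits of $L_0$ around its stable circular orbits. Let $(I,\ell)$ be the radial action and angle of $\mathcal H(r,p_r,J)$, and let $\phi$ be the orbital phase, with $\ell=\phi=0$ at periastron.

Solve $H=E$ as $I=I_0(E,J)-\epsilon K$. Then $K$ is the Hamiltonian of the two spins, with $\ell$ as time and period $2\pi$. Since $\Lambda=J-\epsilon V_z+\epsilon^2(V_y^2-\Sigma_x^2)/(2J)+O(\epsilon^3)$,

$$
K=-V_z\frac{d\phi}{d\ell}+\epsilon K_1+O(\epsilon^2),\tag{4}
$$

$$
K_1=\frac{V_y^2-\Sigma_x^2}{2J}\frac{d\phi}{d\ell}+\frac{u^3}2(3W_x^2-\mathbf W^2)\frac{dt}{d\ell}+K_z .\tag{5}
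$$

Here $K_z$ is a quadratic form in $s_{1z}$ and $s_{2z}$, and all coefficients are evaluated on the spinless orbit.

Put $s_{j+}=s_{jx}+\mathrm is_{jy}$, and let $R_\theta$ be the rotation $s_{j+}\mapsto e^{-2\pi\mathrm i\theta_j}s_{j+}$. Over one radial period the first term of (4) generates $R_{\boldsymbol\omega}$, where $\boldsymbol\omega=(\omega_1,\omega_2)$ and

$$
\omega_j=\omega-\gamma\sigma_j\nu,\qquad \omega=\frac1{2\pi}\oint d\phi,\qquad \nu=\frac1{2\pi}\oint u\,d\phi>0 .\tag{6}
$$

In particular,

$$
2\omega_1-2\omega_2=3\gamma\Delta\nu .\tag{7}
$$

## III. Analytical comparisons

### A. Chaos indicator

Let $P$ be the time-$2\pi$ map of $K$ on $S^2\times S^2$. Our indicator is its topological entropy $h(E,J)$, the exponential growth rate of the number of distinguishable spin histories. It covers all initial spin directions at once and involves no integration time. Because $P$ is $O(\epsilon)$-close in $C^1$ to an isometry, $h\le C\epsilon$.

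Set $d=X_1\hat\chi_1-X_2\hat\chi_2$ and $\Theta=\hat\chi_1+\hat\chi_2-2\Delta d/\eta$. The spin ratios we need are those with

$$
|\Theta|<2\sqrt{\hat\chi_1\hat\chi_2}.\tag{8}
$$

For $\chi_1=\chi_2$, as in [12], this means $2-\sqrt3<\beta<2+\sqrt3$ and $\beta\ne1$.

**Theorem.** *Fix $\beta\ne1$.*

*(a) Let $\mathcal D\subset\mathcal O$ be compact, with $3|\Delta|\nu<1$ on $\mathcal D$. Then $L_2$ has $\sup_{\mathcal D}h=o(\epsilon)$ as $\epsilon\to0$. The same holds whenever $\gamma/\epsilon\to\infty$.*

*(b) Assume (8), and let $\beta$ lie outside a certain finite set, which does not contain the value $0.79$ used in [12]. There are a disc $\mathcal D$ satisfying the hypothesis of (a) and a constant $c>0$ with the following property. For all small $\epsilon$, $L_1$ has $h\ge c\epsilon$ on a subset of $\mathcal D$ of area at least $c\epsilon$. The same holds whenever $\gamma\le c\epsilon$. For $L_1$, both orders in $\epsilon$ are sharp.*

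Thus the chaotic parameter space $\{(E,J)\in\mathcal D:h\ge c\epsilon\}$ has area of order $\epsilon$ for $L_1$ and is eventually empty for $L_2$.

By Pesin's formula [18], $h$ also bounds the largest Lyapunov exponent averaged over spin directions. In case (a), the fraction of spin directions whose exponent exceeds any fixed positive multiple of $\epsilon$ therefore tends to zero.

### B. Effects of the spin-orbit coupling on chaos

Let $\|\cdot\|$ denote distance to the nearest integer. Entropy of order $\epsilon$ requires both spins to be resonant, as follows.

**Proposition.** *Let $\epsilon\to0$ along a sequence, while $(E,J)$ varies in a compact subset of $\mathcal O$ and $\gamma$ varies in $[0,1]$. If $(\|2\omega_1\|+\|2\omega_2\|)/\epsilon\to\infty$, then $h/\epsilon\to0$.*

*Proof.* By (4), $P=R_{\boldsymbol\omega}\circ\Psi$, where $\Psi$ agrees with the time-$\epsilon$ map of a function $Q$ up to $O(\epsilon^2)$ in every $C^r$ norm. This $Q$ is the integral of $K_1$ along one period of the unperturbed rotation. By (5) it decomposes as $Q=\sum Q_k$, with $Q_k\circ R_\theta=e^{-2\pi\mathrm ik\cdot\theta}Q_k$ and

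$$
k\in\{0,\ \pm(2,0),\ \pm(0,2),\ \pm(1,1),\ \pm(1,-1)\}.
$$

It suffices to treat a subsequence on which the parameters converge and each $\|k\cdot\boldsymbol\omega\|/\epsilon$ has a limit in $[0,\infty]$. Any two independent vectors in the list generate a lattice containing $(2,0)$ and $(0,2)$. By hypothesis, the limit is then finite for at most one nonzero pair $\pm k$.

Suppose there is such a pair. After passing to a further subsequence, $k\cdot\boldsymbol\omega\equiv\epsilon(\delta+o(1))\pmod1$ for some $\delta$. Let $N=\lfloor1/\epsilon\rfloor$. Up to $O(\epsilon)$, the map $R_{\boldsymbol\omega}^{-N}P^N$ is the composition of the time-$\epsilon$ maps of $Q\circ R_{\boldsymbol\omega}^n$ for $0\le n<N$.

For every other nonzero harmonic $k'$, the partial sums of $\epsilon e^{-2\pi\mathrm ink'\cdot\boldsymbol\omega}$ are bounded by $\epsilon/(2\|k'\cdot\boldsymbol\omega\|)\to0$. Summation by parts removes these harmonics. The composition therefore converges to the time-one map of

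$$
Q_0+2\operatorname{Re}\left(e^{-2\pi\mathrm i\delta\tau}Q_k\right).
$$

All derivatives of the composition are uniformly bounded, so the convergence is in $C^\infty$.

Choose $\theta$ with $k\cdot\theta=\delta$. In the frame rotating with $R_{\tau\theta}$, the last Hamiltonian becomes an autonomous one, $F$, which commutes with $Y=k_2s_{1z}-k_1s_{2z}$. Along a subsequence, $P^N$ thus converges to the time-one map of $F$ followed by $R_{\theta'}$, where $\theta'=\lim N\boldsymbol\omega-\theta$ modulo $\mathbb Z^2$.

Here $k\cdot\theta'$ is an integer. Such rotations preserve $F$ and form a group with at most two components, whose identity component is generated by $Y$. Hence the square of the limit map is the time-one map of $G=2F+\mathrm{const}\cdot Y$. If there is no resonant pair, the same conclusion holds with $F=Q_0$ and $Y=s_{1z}$.

An ergodic measure of the flow of $G$ is carried by one of three sets:

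- the fixed set of the circle action of $Y$;
- a single circle orbit, on which $dG\wedge dY=0$;
- a single two-dimensional orbit of the commuting flows of $G$ and $Y$.

Each has dimension at most two, and smooth flows in such dimensions have zero entropy. By the variational principle, the limit map has zero topological entropy.

Topological entropy is upper semicontinuous in the $C^\infty$ topology on diffeomorphisms of a compact manifold [19]. Therefore $Nh(P)=h(P^N)\to0$. ∎

Under the hypothesis of part (a), Eq. (7) gives $\|2\omega_1\|+\|2\omega_2\|\ge c\gamma$ on $\mathcal D$. This proves (a).

The proof never used the coefficients of $K_1$. The suppression therefore persists if the 3PN spin-spin term is deleted or its sign is reversed.

### C. Averaged dynamics without the spin-orbit coupling

For $\gamma=0$ both frequencies equal $\omega$. We work near the resonance $\omega=3/2$ and write $\omega=\frac32+\epsilon\delta_0$ and $Z=s_{1z}+s_{2z}$.

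Pass to the frame rotating through the angle $-\phi+(\omega-\frac32)\ell$. The Hamiltonian becomes $O(\epsilon)$, has period $4\pi$, and has $P^2$ as its period map. One averaging step [15] puts it, in the slow time $\tau=\epsilon\ell$, into the form $\bar K+O(\epsilon)$. The remainder has period $4\pi\epsilon$ and is small in $C^3$ with respect to the spins.

We evaluate $\bar K$ at exact resonance, where the three terms of (5) contribute as follows.

- The first term averages to zero, because $\int_0^{3\pi}e^{-2\mathrm i\phi}d\phi=0$.
- In the second, $\frac12(3W_x^2-\mathbf W^2)=\frac14(|W_+|^2-2W_z^2)+\frac34\operatorname{Re}W_+^2$. Also $\oint u^3\sin2\phi\,dt=0$, by reflection about periastron.
- The term $K_z$ is the same as for the Hamiltonian $\mathcal H(r,p_r,J-\epsilon Z)$, whose rotation number is $\omega(E,J-\epsilon Z)$. Its average is therefore $\frac12(\partial_J\omega)Z^2$.

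Define

$$
A=\oint u^3dt,\qquad B=\oint u^3\cos2\phi\,dt .
$$

Up to an additive constant, $2\pi\bar K/A$ equals

$$
F=\delta(Z-Z_0)+\frac\varkappa2(Z-Z_0)^2+\frac14\left(|W_+|^2-2W_z^2\right)+\frac b4\operatorname{Re}W_+^2 .\tag{9}
$$

Here $Z_0=a_1-a_2$, $\varkappa=2\pi\,\partial_J\omega/A$, $b=3B/A$ and $\delta=\varkappa Z_0-2\pi\delta_0/A$. The detuning $\delta$ can be chosen freely through $\delta_0$.

**Lemma 1.** *Assume (8). Let $\delta$ lie outside a discrete set and $\varkappa$ in a bounded interval. For all sufficiently small $b\ne0$, the up-down state $s_{1z}=a_1$, $s_{2z}=-a_2$ is a saddle-focus of $F$, with a homoclinic orbit that is transverse within its energy level.*

*Proof.* First let $b=0$. At the up-down state $W_z=d$, and the linearized equations are

$$
\dot s_{1+}=\mathrm i\left[(\delta-X_2d)s_{1+}-\tfrac12X_2a_1W_+\right],\qquad
\dot s_{2+}=\mathrm i\left[(\delta-X_1d)s_{2+}+\tfrac12X_1a_2W_+\right].
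$$

The eigenvalues are $\pm\lambda\pm\mathrm i\Omega$, where $\lambda=\frac\eta4\sqrt{4a_1a_2-\Theta^2}$ and $\Omega-\delta$ is independent of $\delta$. By (8), $\lambda>0$. We exclude the one value of $\delta$ with $\Omega=0$.

The unstable manifold lies in the level $Z=Z_0$, where the $\varkappa$ term has no effect. Put $\zeta=a_1-s_{1z}=a_2+s_{2z}$. Using $\Theta=a_1+a_2-3\Delta d/\eta$, energy conservation reads

$$
\operatorname{Re}(s_{1+}\bar s_{2+})=-\zeta\left[\Theta-\left(1+\frac{3\Delta^2}{2\eta}\right)\zeta\right].
$$

We also have $|s_{j+}|^2=\zeta(2a_j-\zeta)$ and $\dot\zeta=-\frac\eta2\operatorname{Im}(s_{1+}\bar s_{2+})$. Hence

$$
\dot\zeta^2=\frac{\eta^2\zeta^2}4\left\{(2a_1-\zeta)(2a_2-\zeta)-\left[\Theta-\left(1+\frac{3\Delta^2}{2\eta}\right)\zeta\right]^2\right\}.\tag{10}
$$

The braces contain a concave quadratic that is positive at $\zeta=0$. So $\zeta$ rises to its simple positive root and returns to zero. The stable and unstable manifolds therefore coincide, and consist of the rotations about $\mathbf e_z$ of one homoclinic orbit.

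For $b\ne0$ the equilibrium and its energy do not change. Within that energy level, $Z$ is a coordinate transverse to the unperturbed homoclinic manifold. Melnikov's formula [15] gives the splitting in $Z$, up to sign, as $b\mathcal M'(\theta)+O(b^2)$ in $C^1$. Here $\theta$ is the angle of rotation and

$$
\mathcal M(\theta)=\frac14\operatorname{Re}\left[e^{2\mathrm i\theta}\int_{-\infty}^\infty e^{2\mathrm i\delta t}\,W_+^0(t)^2\,dt\right],
$$

with $W_+^0$ evaluated on the homoclinic orbit for $\delta=0$.

The function $W_+^0$ decays exponentially. It is not identically zero, because $\dot\zeta$ is proportional to $\operatorname{Im}(s_{1+}\bar W_+)$. The integral is therefore a nonzero analytic function of $\delta$. Away from its discrete zeros, $\mathcal M'$ has simple zeros, and these give transverse homoclinic orbits. ∎

### D. Persistence of the chaos

Devaney's theorem [16] now gives horseshoes for $F$. This is not yet enough. The rapidly periodic remainder does not conserve $F$, so orbits might drift out of the chaotic energy levels. The next lemma constructs exponentially many orbits that do not drift.

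**Lemma 2.** *Let $F$ be an analytic Hamiltonian on a compact symplectic four-manifold. Suppose it has a saddle-focus with a homoclinic orbit transverse within its energy level. Then there is $c>0$ with the following property. If a smooth Hamiltonian $\tilde F(\cdot,\tau)$ has period $p<c$ and is within $c$ of $F$ in $C^3$ for every $\tau$, its time-$p$ map has topological entropy at least $cp$.*

*Proof.* Let $F=0$ at the equilibrium, and take a small section $\Pi$ across the homoclinic orbit. Choose coordinates $(x,y,e)$ on $\Pi$ such that $e=F$ and the symplectic form restricts to $dy\wedge dx$. By transversality, we may take the stable manifold to be $y=e=0$ and the unstable manifold to be $x=e=0$.

*Step 1: segments for $F$.* Moser's theorem [20] gives analytic complex coordinates near a saddle-focus in which

$$
\dot z_1=-\mu(\iota)z_1,\qquad \dot z_2=\overline{\mu(\iota)}\,z_2,\qquad \iota=\bar z_1z_2,\qquad \mu(0)=\lambda+\mathrm i\Omega .
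$$

In these coordinates $F$ is a function of $\iota$ with nonzero linear part.

We seek the orbit that leaves $\Pi$ with coordinate $x$ and returns after a long time $T$ with coordinate $y'$. Primes denote values at the later end.

Flow $\Pi$ forward for a fixed time into the chart. Its image is a graph $z_1=U_1(x,z_2)$, on which $y=0$ when $z_2=0$. Likewise its backward image is a graph $z_2'=U_2(y',z_1')$, on which $x'=0$ when $z_1'=0$. Both $U_1$ and $U_2$ are nonzero at the origin. The passage between the graphs takes a time $t=T-\mathrm{const}$ and satisfies

$$
z_1'=e^{-\mu t}U_1(x,z_2),\qquad z_2=e^{-\bar\mu t}U_2(y',z_1').
$$

For large $t$ this is a contraction on $|z_1'|,|z_2|\le Ce^{-\lambda t}$, so it has a unique nondegenerate solution there. It follows that $x'$ and $y$ are $O(e^{-\lambda T})$ in $C^1$ as functions of $(x,y')$, and that

$$
e=e^{-\lambda T}\left[a\cos(\Omega T+\psi)+o(1)\right].
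$$

Here $a>0$ and $\psi$ are continuous functions of $(x,y')$.

Restrict $(x,y')$ to a small box on which $\psi$ is nearly constant. We can then fix two disjoint compact intervals $\mathcal T_1,\mathcal T_2$ of large times such that:

1. for $T$ in either interval, $(x,y')\mapsto(x',y)$ is a contraction of the box into its interior;
2. throughout the box, $e>0$ near the left end of each interval and $e<0$ near its right end.

*Step 2: segments for $\tilde F$.* By the implicit function theorem, these finite segments persist for $\tilde F$, for every starting time $\tau$. Let $\mathcal F$ and $\mathcal F'$ be the values of $\tilde F$ at the start and the end of a segment. For small $c$, property 1 persists, and property 2 holds with $\mathcal F'$ in place of $e$.

All segments lie in a neighbourhood of the homoclinic loop that retracts to a circle. There the symplectic form has a primitive $\alpha$, which we choose equal to $y\,dx$ on $\Pi$. The function

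$$
S(x,y',\tau,T)=\int(\alpha-\tilde F\,d\tau)-x'y'
$$

has period $p$ in $\tau$, and the first variation formula gives

$$
dS=-y\,dx-x'\,dy'+\mathcal F\,d\tau-\mathcal F'\,d(\tau+T).\tag{11}
$$

*Step 3: joining segments.* Choose any word $i_0\dots i_{n-1}$ in the symbols $1,2$. Take phases $\tau_k\in\mathbb R/p\mathbb Z$ and durations $T_k\in\mathcal T_{i_k}$, and fix $x_0=y_n=0$. Consider

$$
\sum_{k=0}^{n-1}S(x_k,y_{k+1},\tau_k,T_k)+\sum_{k=1}^{n-1}x_ky_k .
$$

By (11), criticality in $(x_k,y_k)$ means that consecutive segments match in $x$ and $y$. By property 1 these equations are a contraction in the maximum norm, so they have a unique smooth solution. The critical value $\mathcal A$ satisfies

$$
\frac{\partial\mathcal A}{\partial T_k}=-\mathcal F_k',\qquad \frac{\partial\mathcal A}{\partial\tau_k}=\mathcal F_k-\mathcal F_k' .
$$

Minimize $\mathcal A$ over the compact set defined by $\tau_0=0$ and $\tau_{k+1}\equiv\tau_k+T_k\pmod p$. Suppose some $T_k$ were an endpoint of its interval. Moving it inward by exactly $p$ would preserve all the constraints and, by property 2, would lower $\mathcal A$. So every $T_k$ is interior.

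We may therefore increase $\tau_k$ and $T_{k-1}$ while decreasing $T_k$ by the same amount. This variation gives $\mathcal F_k=\mathcal F_{k-1}'$. Since $\partial_e\tilde F>0$ on $\Pi$, the segments also match in $e$, and they form a true orbit.

We have obtained $2^n$ orbits whose successive return times to $\Pi$ follow different words. The crossings are transverse and the two intervals are disjoint. Any two of these orbits therefore separate by a distance independent of $n$ within time $nT_*$, where $T_*=\max(\mathcal T_1\cup\mathcal T_2)$. The entropy per unit time is at least $(\ln2)/T_*$. ∎

### E. Effects of varying the mass ratio on chaos

It remains to show that $L_0$ has the resonance and that $B$ does not vanish on it.

**Lemma 3.** *For every mass ratio, $L_0$ has a stable circular orbit with $\omega=3/2$ and $0.08<u<1/6$. A curve $\omega=3/2$, with $d\omega\ne0$, runs from it into $\mathcal O$. Along this curve $B\to0$ as the eccentricity tends to zero. For all but finitely many mass ratios, including $\beta=0.79$, $B\ne0$ at small nonzero eccentricity.*

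*Proof.* Put $m=2\partial_wL_0$. The spinless conservation laws are

$$
E=wm+2q\,\partial_qL_0-L_0,\qquad J^2u^2=m^2(w-q).\tag{12}
$$

Near a circular orbit they determine $w$ and $q$ analytically in $(u,E,J,\eta)$. Moreover $(du/d\phi)^2=m^2q/J^2$ and $u^3dt=um\,d\phi/J$.

*Location of the resonance.* At fixed $J$, the radial mass is $m_r=m+2\partial_qL_0$. The effective potential has $u$-derivative $(wm-u\,\partial_uL_0)/u$. Circular orbits therefore satisfy

$$
w\left(1+\tfrac12\alpha_1u\right)+w^2\left(\tfrac12\alpha_3+\tfrac38\alpha_4u\right)+\tfrac38\alpha_5w^3=u-u^2+\tfrac34\alpha_6u^3 .\tag{13}
$$

Differentiating the potential once more along $m\sqrt w=Ju$ gives

$$
\frac{m_r}{\omega^2}=\frac{m_-^2}{m_+}+\frac{u^2\varrho}w ,\tag{14}
$$

where, at $q=0$,

$$
\begin{aligned}
m_-&=m-u\,\partial_um=1-\alpha_2u^2+\tfrac12\alpha_3w+\tfrac38\alpha_5w^2,\\
m_+&=m+2w\,\partial_wm=1+\alpha_1u+\alpha_2u^2+\tfrac32w(\alpha_3+\alpha_4u)+\tfrac{15}8\alpha_5w^2,\\
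\varrho&=-\partial_u^2L_0=1-\tfrac32\alpha_6u-\alpha_2w .
\end{aligned}
$$

The resonance is a zero of $\Gamma=m_-^2/m_++u^2\varrho/w-\frac49m_r$. Let primes now denote $d/du$ along (13). On $0.08\le u\le1/6$, Eq. (13) and the ranges of the $\alpha_i$ give

$$
0.6u\le w\le\min(u,0.116),\qquad 0<w'<1 .
$$

It follows that

$$
m_-\ge\tfrac89,\quad m_-'<0,\quad m_+\le2.06,\quad m_+',\,m_r'\ge3.57,\quad 0<\varrho\le1-3.63u,\quad \varrho'\le-1.5 .
$$

Hence $(u^2\varrho/w)'\le\frac53(2-8.76u)<2.17$, and

$$
\Gamma'<-0.66+2.17-1.58<0 .
$$

At $u=0.08$ we have $m_-\ge0.974$, $m_+\le1.49$ and $m_r\le1.38$, so $\Gamma>0$. At $u=1/6$ we have $m_-\le0.965$, $m_+,m_r\ge1.598$ and $u^2\varrho/w\le0.11$, so $\Gamma<0$.

Thus $\Gamma$ has exactly one zero $u_c$ in the interval. It is simple, and hence analytic in $\eta\in[0,1/4]$. The function $\omega(E,J)$ extends analytically to stable circular orbits. The implicit function theorem now gives the stated curve.

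*The coefficient $B$.* Put $\xi=u-u_c$. At the values $(E,J)$ of the resonant circular orbit, expand

$$
\frac{m^2q}{J^2}=-\frac49\left(\xi^2-f_3\xi^3-f_4\xi^4+\cdots\right),\qquad um=\sum_kg_k\xi^k .
$$

The orbit equation has the series solution

$$
\xi=z-\tfrac12f_3z^2+\left(\tfrac3{16}f_3^2-\tfrac14f_4\right)z^3+\cdots,\qquad z\propto e^{2\mathrm i\phi/3}.
$$

For a real oscillation of small amplitude $\rho$, this series with $z=\frac\rho2e^{2\mathrm i\phi/3}$ gives the leading term of each positive harmonic. The integral $B$ selects the third harmonic of $um$. Along the resonance curve, therefore,

$$
B=\frac{3\pi}J\left(\frac\rho2\right)^3[b_3+o(1)],\qquad b_3=g_1\left(\tfrac3{16}f_3^2-\tfrac14f_4\right)-g_2f_3+g_3 .\tag{15}
$$

The coefficient $b_3$ is analytic on $0\le\eta\le1/4$. It has finitely many zeros there unless it vanishes identically, so one evaluation suffices.

Take $\beta=0.79$, that is, $\eta=0.2465591\ldots$. Substitution in (13) and (14) gives

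$$
\Gamma(0.11793)>4\times10^{-5},\qquad \Gamma(0.11795)<-5\times10^{-5}.
$$

Hence $u_c=0.11794$ and $w=0.087277$, each to within $10^{-5}$. Solving the two polynomial equations (12) order by order in $\xi$ gives Table I.

**Table I.** Taylor coefficients at the resonance for $\beta=0.79$. The error bounds cover rounding and the uncertainty in $u_c$ and $w$.

| | $\xi^0$ | $\xi^1$ | $\xi^2$ | $\xi^3$ | $\xi^4$ |
|---|---|---|---|---|---|
| $w$ | 0.0873 | 0.936 | −3.669 | 10.49 | −24.4 |
| $q$ | 0 | 0 | −2.789 | 20.25 | −85.8 |
| $m$ | 1.4621 | 4.559 | 3.943 | −3.04 | 11.8 |
| error bound | 0.0002 | 0.001 | 0.002 | 0.03 | 0.2 |

From the table,

$$
f_3=1.025\pm0.02,\qquad f_4=-0.60\pm0.25,
$$

$$
g_1=2.000\pm0.001,\qquad g_2=5.024\pm0.002,\qquad g_3=3.58\pm0.01 .
$$

Therefore $-1.2<b_3<-0.6$, and in particular $b_3\ne0$. ∎

*Proof of part (b).* Fix $\delta$ as in Lemma 1. As the eccentricity tends to zero along the curve of Lemma 3, $A$ has a positive limit, $\varkappa$ stays bounded, and $b\to0$ through nonzero values. Choose a point of the curve at which Lemma 1 applies, and choose $\delta_0$ to give the fixed $\delta$.

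In the circular limit $\nu=\frac32u_c<\frac14$. So the point can be chosen with $3|\Delta|\nu<1$, and a small disc $\mathcal D$ around it satisfies the hypothesis of (a).

Now take $(E,J)\in\mathcal D$ with $|\omega-\frac32-\epsilon\delta_0|\le c\epsilon$, and let $\gamma\le c\epsilon$. The spin-orbit term changes the slow-time Hamiltonian by $O(\gamma/\epsilon)$. If $\mathcal D$, $c$ and $\epsilon$ are small enough, that Hamiltonian is as close as we wish to $AF/2\pi$, up to a constant. Lemma 2 with $p=4\pi\epsilon$ gives $h(P^2)\ge c'\epsilon$ for some $c'>0$. Since $d\omega\ne0$, the chosen strip has area at least a constant times $\epsilon$. Decreasing $c$ gives the claim.

For sharpness, recall that $h\le C\epsilon$. For $L_1$, the Proposition confines the set $h\ge c\epsilon$ to a strip $|\omega-\frac32|\le C\epsilon$, whose area is $O(\epsilon)$. ∎

Condition (8) holds on an open interval of spin ratios for every $\beta\ne1$. Indeed, for $\beta>1$ the quantity $\Theta/(2\sqrt{\hat\chi_1\hat\chi_2})$ tends to $+\infty$ as $\chi_1/\chi_2\to0$ and is less than $1$ at $\chi_1=\chi_2$. The case $\beta<1$ follows by relabelling.

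For $\beta=0.79$ the interval contains $0.09\le\chi_1/\chi_2\le1.23$. At this mass ratio, the hypothesis of (a) holds for every orbit making fewer than $2.8\,r_{\min}$ revolutions per radial period, where $r_{\min}$ is the periastron distance.

## IV. Conclusions

For small spins, the suppression of chaos observed in [11, 12] is now proved and quantified. Without the spin-orbit coupling, the 3:2 orbital resonance acts on both spins together. It produces topological entropy of order $\epsilon$ on a strip of width of order $\epsilon$ in the $(E,J)$ plane. The coupling separates the spin frequencies according to (7). Once its relative strength greatly exceeds $\epsilon$, the entropy is $o(\epsilon)$ throughout the region. The responsible term is linear in the spins, and the 3PN spin-spin term proposed in [12] is not needed.

The result has limits. It is asymptotic in $\epsilon$, so it does not decide individual orbits with the maximal spins used in [12], and it is not uniform as $\beta\to1$. The lower bound concerns entropy and the area of the chaotic parameter space, not the Lebesgue measure of chaotic orbits. It requires (8), and the finitely many exceptional mass ratios have not been located. Finally, it concerns the conservative 2PN Lagrangian at a finite separation, $r\approx8.5M$ for $\beta=0.79$. It is therefore compatible with the perturbative integrability found in [6, 7].
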